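\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\widetilde\nabla}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,{\rm d}}

\begin{document}

\title[$\e$-approximability on product spaces]
{The sharp exponent for $\e$-approximability of harmonic and Schr\"odinger extensions on product spaces}
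\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Varopoulos, Garnett and Dahlberg, a bounded harmonic function on a half-space is a uniform limit of functions $\varphi$ for which $|\nabla\varphi|\ud x\ud t$ is a Carleson measure. We show that this theorem is false on product domains, even for bounded holomorphic functions of two variables. We also show that it becomes true, in any number of parameters, once the normalized mixed gradient is raised to any power $r>1$. Both results hold on products of stratified Lie groups, for Schr\"odinger operators with arbitrary nonnegative locally integrable potentials. For biharmonic functions, the optimal Carleson norm with $r=1$ above height $\delta$ lies between two powers of $\log\log(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $u$ be harmonic on $\R^d\times(0,\infty)$, with $|u|\le1$. A basic form of the Fefferman--Stein comparison between area and maximal functions \cite{FS} says that
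\begin{equation}\label{classical}
|t\nabla u(x,t)|^2\,\frac{\ud x\ud t}{t}\quad\text{is a Carleson measure.}
\end{equation}
The exponent $2$ cannot be lowered, because any $\ell^2$ sequence occurs as the lacunary Fourier coefficients of a bounded periodic function. It can be lowered all the way to $1$ after an arbitrarily small perturbation. Varopoulos \cite{Va}, Garnett \cite[Chapter VIII]{Ga} and Dahlberg \cite{Da} showed that for each $\e>0$ there is a function $\varphi$ such that
\begin{equation}\label{VGD}
\|u-\varphi\|_\infty\le\e\qquad\text{and}\qquad |t\nabla\varphi(x,t)|\,\frac{\ud x\ud t}{t}\ \text{ is a Carleson measure.}
\end{equation}

This property, called $\e$-approximability, is the real-variable form of the contour construction in Carleson's corona theorem \cite{Ca62}. It is the step that leads from square function estimates to the solution of the Dirichlet problem in \cite{KKPT,HKMP}. It characterizes uniform rectifiability \cite{HMM,GMT}, and it has $L^p$ versions \cite{HR}.

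On product domains the quadratic theory is well developed. Chang \cite{Ch} proved the analogue of \eqref{classical}, where the Carleson condition is tested on all open sets; Carleson \cite{Ca74} had shown that rectangles do not suffice. Fefferman--Stein type inequalities were obtained by Merryfield \cite{Me}, and recently by Li, Li, Song and Yan \cite{LLSY} for Schr\"odinger operators on a product of two stratified groups. See \cite{Chen,SHT} for the reverse inequality and for spaces of homogeneous type. The proofs of \eqref{VGD}, on the other hand, rest on stopping times, and these are not available in several parameters. To our knowledge, neither an approximation theorem with an exponent below $2$ nor a counterexample was known, even on the bidisc. In this paper we find the exact range of exponents.

Let $\G_1,\dots,\G_n$ be stratified Lie groups, and let $\LL_i=-\Delta_i+V_i$ with $0\le V_i\in L^1_{loc}(\G_i)$. Put $\G=\prod\G_i$, $\U_i=\G_i\times\R_+$ and $\U=\prod\U_i$. The \emph{Poisson extension} of $f\in L^\infty(\G)$ is
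\[
u(g,t)=\big(e^{-t_1\sqrt{\LL_1}}\otimes\cdots\otimes e^{-t_n\sqrt{\LL_n}}\big)f(g).
\]
When $\G_i=\R^{d_i}$ and $V_i=0$, these are exactly the bounded multiply harmonic functions. We write
\[
\n_i=(\partial_{t_i},\nabla_i),\qquad \D_i=t_i\n_i,\qquad \D=\D_1\cdots\D_n,\qquad \ud\omega=\frac{\ud g\ud t}{t_1\cdots t_n}.
\]
The tent over an open set $\Omega\subset\G$ is $T(\Omega)=\{(g,t):\prod_iB(g_i,t_i)\subset\Omega\}$. The product Carleson norm of Chang and R.~Fefferman \cite{Ch,CF} is
\[
\|F\|_{\CC}=\sup_{0<|\Omega|<\infty}\frac1{|\Omega|}\int_{T(\Omega)}|F|\ud\omega .
\]
A bounded function $\varphi$ is \emph{admissible} if its distributional mixed gradient $\D\varphi$ is locally integrable. Finally, for $\beta\ge0$ let
\[
\Psi_\beta(s)=\frac{s}{\log^\beta(e+1/s)},\qquad \Psi_\beta(0)=0 .
\]

Our first result is an approximation theorem in any number of parameters.

\begin{theorem}\label{positive}
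Let $n\ge1$, $\beta_n=2(n+1)^2$ and $0<\e<1$. If $\|f\|_\infty\le1$ and $u$ is the Poisson extension of $f$, then there is an admissible $\varphi$ such that
\[
\|u-\varphi\|_{L^\infty(\U)}\le\e
\qquad\text{and}\qquad
\big\|\Psi_{\beta_n}(|\D\varphi|)+|\D\varphi|^2\big\|_\CC\le C .
\]
The constant $C$ depends only on $\e$ and on the groups. In particular, $\||\D\varphi|^r\|_\CC\le C_r$ for every $1<r\le2$.
\end{theorem}

The second result shows that the logarithm cannot be removed. Its case $\beta=0$ is the failure of \eqref{VGD} in two parameters, and even the local mass of the mixed gradient is infinite.

\begin{theorem}\label{negative}
Let $n=2$, with arbitrary groups and potentials. There are a bounded open set $O\subset\G$ and a measurable set $F\subset O$ with the following property. If $u$ is the Poisson extension of $\chi_F$ and $\varphi$ is admissible with $\|u-\varphi\|_{L^\infty(\U)}\le1/10$, then
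\[
\int_{O\times(0,1)^2}\Psi_\beta(|\D\varphi|)\ud\omega=\infty\qquad\text{for every }0\le\beta<1 .
\]
\end{theorem}

\begin{corollary}\label{dichotomy}
Let $n\ge2$ and $1\le r\le2$. The following are equivalent.
\begin{enumerate}
\item For every $f\in L^\infty(\G)$ and $\e>0$, the Poisson extension of $f$ is within $\e$ in $L^\infty(\U)$ of an admissible $\varphi$ with $\||\D\varphi|^r\|_\CC<\infty$.
\item $r>1$.
\end{enumerate}
\end{corollary}

The failure at $r=1$ is very slow. Take $\G=\R\times\R$ and $V_1=V_2=0$, and set
\[
\mathcal K_\e(\delta)=\sup_{\|f\|_\infty\le1}\ \inf_{\|u-\varphi\|_\infty\le\e}\big\||\D\varphi|\,\chi_{\{\delta\le t_1,t_2\le1\}}\big\|_\CC .
\]

\begin{corollary}\label{rate}
For $0<\e\le1/10$ and all small $\delta$,
\[
c\log\log(1/\delta)\le\mathcal K_\e(\delta)\le C_\e\big(\log\log(1/\delta)\big)^{18}.
\]
\end{corollary}

The original use of \eqref{VGD} concerns holomorphic functions, which are much more rigid than biharmonic ones. The theorem fails for them too. Let $\mathbb C_+$ be the upper half-plane.

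\begin{theorem}\label{holomorphic}
There is a bounded holomorphic function $h$ on $\mathbb C_+\times\mathbb C_+$ such that $\|\D\varphi\|_\CC=\infty$ for every admissible $\varphi$ with $\|h-\varphi\|_\infty\le1/100$.
\end{theorem}

Let us describe the methods. The proof of Theorem \ref{positive} uses no stopping time. We make a Littlewood--Paley decomposition of $u$ in the variables $\log t_i$, in the spirit of the Rademacher--Menshov theorem, and discard each piece where it is small. A piece that is averaged over $\Lambda_i$ scales in the $i$th factor has mixed gradient of size $1/(\Lambda_1\cdots\Lambda_n)$. Up to logarithms, it survives on a set of Carleson norm $\Lambda_1\cdots\Lambda_n$, so the two quantities balance at $r=1$. The potentials destroy pointwise gradient bounds. We isolate their effect in a positive operator, which can be cut off independently of $f$.

Theorem \ref{negative} is built on the families of rectangles in Carleson's counterexample \cite{Ca74}, in the form given by Tao \cite{Tao}. The new observation is that a measure can be tested against $\int|\D\varphi|\ud\omega$ as soon as it satisfies the Carleson condition on \emph{rectangles}. Hence one such family forces a fixed amount of mixed variation on every approximant, while it occupies an arbitrarily small part of the boundary. We superpose many families on disjoint ranges of scales. Theorem \ref{holomorphic} follows from a stable form of this argument and the interpolation theorem of Kislyakov and Xu \cite{KX}. A different obstruction to two-parameter stopping-time arguments, the failure of sparse domination, was found in \cite{BCOR}.

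Section \ref{sec2} collects kernel estimates and a tensor product lemma. Theorem \ref{positive} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{negative} and of the two corollaries, and Section \ref{sec5} that of Theorem \ref{holomorphic}. We close with some remarks.

The constants $c$ and $C$ may change from line to line, and $\chi_E$ is the characteristic function of $E$.

\section{Preliminaries}\label{sec2}

In Sections \ref{sec2.1} and \ref{sec2.2}, $\G$ denotes a single group.

\subsection{Stratified Lie groups}\label{sec2.1}
Let $X_1,\dots,X_d$ be a basis of left-invariant vector fields for the first layer. Put $\nabla=(X_1,\dots,X_d)$ and $\Delta=\sum X_j^2$. Balls are taken in the Carnot--Carath\'eodory distance $\rho$, and $Q$ is the homogeneous dimension; see \cite{FoSt}. Let $P_t=e^{-t\sqrt{-\Delta}}$, so that $P_t1=1$. The Gaussian bounds for the heat kernel and its gradient \cite[Chapter IV]{VSC} give, by subordination,
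\begin{equation}\label{poisson}
p_t(g,h)\approx\frac{t}{(t+\rho(g,h))^{Q+1}},\qquad |t\n_{g,t}\,p_t(g,h)|\le Cp_t(g,h)
\end{equation}
for the kernel of $P_t$. In particular, if $B$ is a ball of radius $R$, then
\begin{equation}\label{far}
P_t\chi_{(4B)^c}\le Ct/R\quad\text{on }2B .
\end{equation}

Let $\pi:\G\to\R$ be the exponential coordinate corresponding to $X_1$. It is a homomorphism. Every $g$ is uniquely $h\exp(xX_1)$ with $h\in\ker\pi$ and $x=\pi(g)$. In these coordinates $\ud g=\ud h\ud x$ and $X_1=\partial_x$. Since $\Delta(F\circ\pi)=F''\circ\pi$, we have
\begin{equation}\label{lift}
P_t(F\circ\pi)=(P^{\R}_tF)\circ\pi,\qquad F\in L^\infty(\R),
\end{equation}
where $P^\R_t$ is the Poisson semigroup of the line.

\subsection{Schr\"odinger operators}\label{sec2.2}
The operator $\LL=-\Delta+V$ is defined by its quadratic form, so
\begin{equation}\label{form}
\|\sqrt{-\Delta}\,v\|_2=\|\nabla v\|_2\le\|\sqrt\LL\,v\|_2 .
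\end{equation}
Inequalities between operators will mean inequalities between their kernels. Trotter's formula gives $0\le e^{-s\LL}\le e^{s\Delta}$. Moreover,
\[
P_t^\LL:=e^{-t\sqrt\LL}=\int_0^\infty\phi_t(s)e^{-s\LL}\ud s,\qquad \phi_t(s)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}},
\]
and $|t^k\partial_t^k\phi_t|\le C_k\phi_{t/2}$. Therefore
\begin{equation}\label{domination}
0\le P_t^\LL\le P_t,\qquad |t^k\partial_t^kP_t^\LL f|\le C_kP_t|f| .
\end{equation}

\subsection{Carleson operators and their tensor products}
A linear map $\Theta$ from $L^\infty(\G_i)$ to scalar or vector-valued functions in $L^2_{loc}(\U_i)$ is \emph{$K$-Carleson} if
\[
\||\Theta f|^2\|_\CC\le K\|f\|_\infty^2 .
\]
We write $\Theta_tf=\Theta f(\cdot,t)$. In one parameter, the norm $\|F\|_\CC$ is comparable to the supremum of $|B|^{-1}\int_{B\times(0,R)}|F|\ud\omega$ over all balls $B$, where $R$ is the radius of $B$. It follows that, for $m\ge0$,
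\begin{equation}\label{dilate}
\Theta\text{ is $C$-Carleson and }\sup_t\|\Theta_t\|_{\infty\to\infty}\le C
\ \Longrightarrow\ \Theta_{e^mt}\text{ is $C'(1+m)$-Carleson.}
\end{equation}

We use the one-parameter tent space inequality of Coifman, Meyer and Stein \cite{CMS} (see \cite{Am} for doubling spaces):
\begin{equation}\label{tent}
\int_{\U_i}|Fa|\ud\omega\le C\||F|^2\|_\CC^{1/2}\|\mathcal A_ia\|_{L^1(\G_i)},
\qquad
\mathcal A_ia(g)^2=\int_{\rho(g,h)<t}\frac{|a(h,t)|^2}{|B(h,t)|}\ud\omega .
\end{equation}
Call $f$ \emph{elementary} if it is constant on the cells of $\mathcal P_1\times\dots\times\mathcal P_n$, for some finite measurable partitions $\mathcal P_i$ of $\G_i$. The next lemma is a form of Chang's theorem that needs no kernel regularity. Its proof is the usual iteration by Marcinkiewicz--Zygmund randomization.

\begin{lemma}\label{tensor}
If $\Theta_i$ is $K_i$-Carleson on $\G_i$ for each $i$, then every elementary $f$ satisfies
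\[
\big\||(\Theta_1\otimes\dots\otimes\Theta_n)f|^2\big\|_\CC\le CK_1\cdots K_n\|f\|^2_\infty .
\]
\end{lemma}

\begin{proof}
We may assume that the $\Theta_i$ are scalar-valued. For compactly supported $a\in L^2(\U_i)$ and $I\in\mathcal P_i$, put $T_ia(I)=\int a\,\Theta_i\chi_I\ud\omega$. Apply \eqref{tent} with $F=\Theta_i(\sum c_I\chi_I)$ and suitable $|c_I|=1$. This gives
\begin{equation}\label{dual}
\sum_{I\in\mathcal P_i}|T_ia(I)|\le CK_i^{1/2}\|\mathcal A_ia\|_1 .
\end{equation}
The same holds when $a$ takes values in a Hilbert space. Indeed, after projecting onto the span of the vectors $T_ia(I)$, we may assume that the space has finite dimension. Apply \eqref{dual} to $\langle a,\gamma\rangle$, where $\gamma$ is a standard Gaussian vector. Then take expectations, using $\mathbb E|\langle v,\gamma\rangle|=c|v|$ and $\mathbb E\,\mathcal A_i\langle a,\gamma\rangle\le\mathcal A_i|a|$.

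Now let $a\in L^2(\U,\omega)$ have compact support and vanish outside $T(\Omega)$. Let $\mathcal A_{1,\dots,j}$ be the area function over the product of the cones in the first $j$ factors, and put
\[
\mu_j=\sum_{I_{j+1},\dots,I_n}\int_{\G_1\times\dots\times\G_j}\mathcal A_{1,\dots,j}\big[(T_{j+1}\cdots T_na)(\,\cdot\,;I_{j+1},\dots,I_n)\big].
\]
Fix $g_1,\dots,g_{j-1}$, and use \eqref{dual} in the $j$th factor with values in the $L^2$ space of the product of the cones at these points. Integrating, we get $\mu_{j-1}\le CK_j^{1/2}\mu_j$. The function $\mathcal A_{1,\dots,n}a$ vanishes outside $\Omega$, so $\mu_n\le|\Omega|^{1/2}\|a\|_{L^2(\omega)}$. Hence
\[
\Big|\int a\,(\Theta_1\otimes\dots\otimes\Theta_n)f\ud\omega\Big|\le\|f\|_\infty\,\mu_0\le C\|f\|_\infty(K_1\cdots K_n|\Omega|)^{1/2}\|a\|_{L^2(\omega)},
\]
and the lemma follows by duality.
\end{proof}

\section{Proof of Theorem \ref{positive}}\label{sec3}

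Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Put $\eta_*=\e/(4n)$.

\subsection{A decomposition in one factor}
In this subsection we omit the index $i$, so that $\D=t\n$. Define
\[
A_t=P_{t/2}P^\LL_{t/2},\qquad W_t=A_t-P_t^\LL=(P_{t/2}-P_{t/2}^\LL)P^\LL_{t/2},\qquad w(g,t)=W_t1(g).
\]
The operator $A_t$ has a smooth kernel, and the rough remainder $W_t$ is positive. More precisely, \eqref{poisson} and \eqref{domination} give
\begin{equation}\label{order}
0\le W_t\le A_t\le P_t,\qquad |\D A_tf|\le CP_t|f| .
\end{equation}

\begin{lemma}\label{basic}
The operators $W$, $\D A$ and $\D W$ are $C$-Carleson. For $m\ge0$, the operator $A_t-A_{e^mt}$ is $C(1+m)$-Carleson.
\end{lemma}

\begin{proof}
Let $f\in L^2$ and $v_t=P^\LL_{t/2}f$. Then $W_tf=(P_{t/2}-I)v_t+(I-P^\LL_{t/2})v_t$. By \eqref{form} and the spectral theorem,
\[
\|W_tf\|_2+\|\D A_tf\|_2+\|\D P_t^\LL f\|_2\le Ct\|\sqrt\LL\,v_t\|_2,
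\qquad
\int_0^\infty\|t\sqrt\LL\,v_t\|_2^2\,\frac{\ud t}t\le C\|f\|_2^2 .
\]

Now let $|f|\le1$, and let $B$ be a ball of radius $R$. By truncation and weak limits we may assume that $f\in L^2$. The estimate above handles the contribution of $f\chi_{4B}$ to the integrals over $B\times(0,R)$. Put $f_2=f\chi_{(4B)^c}$ and $v=P_t^\LL f_2$, where $t<R$. By \eqref{far}, \eqref{domination} and \eqref{order},
\[
|W_tf_2|+|\D A_tf_2|+|v|+|t\partial_tv|+|t^2\LL v|\le Ct/R\quad\text{on }2B .
\]
Let $\zeta$ be a Lipschitz cutoff which equals $1$ on $B$, vanishes outside $2B$, and satisfies $|\nabla\zeta|\le1/R$. Test $\LL v$ against $\zeta^2\bar v$ and use $V\ge0$. We obtain
\[
\int\zeta^2|\nabla v|^2\le2\int\zeta^2|\LL v||v|+4\int|\nabla\zeta|^2|v|^2\le C|B|R^{-2}.
\]
Thus each of $W_tf_2$, $\D A_tf_2$ and $\D P_t^\LL f_2$ has squared $L^2(B)$ norm at most $C|B|(t/R)^2$. Integration in $\ud t/t$ shows that $W$, $\D A$ and $\D P^\LL$ are $C$-Carleson. So is $\D W=\D A-\D P^\LL$.

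Next consider $P_t^\LL-P^\LL_{e^mt}$. The heights $e^{-m}R<t<R$ contribute at most $4m|B|$. For smaller $t$, the function $f_2$ contributes at most $C|B|$, by \eqref{far}. The function $f\chi_{4B}$ contributes at most $m|4B|$, because
\[
\int_0^\infty\big(e^{-t}-e^{-e^mt}\big)^2\,\frac{\ud t}t\le\int_0^\infty\big(e^{-t}-e^{-e^mt}\big)\,\frac{\ud t}t=m .
\]
Finally, $A_t-A_{e^mt}=W_t-W_{e^mt}+P_t^\LL-P^\LL_{e^mt}$, and \eqref{dilate} applies to $W$.
\end{proof}

We now average in $\log t$. Put $S^0_t=A_t$ and
\[
S_t^\ell=2^{-\ell}\int_0^{2^\ell}A_{e^mt}\ud m\quad(\ell\ge1),\qquad\qquad \Theta^\ell=S^\ell-S^{\ell+1}\quad(\ell\ge0).
\]
We add one more index $*$, which carries the rough part:
\[
\Theta^*_tf=-\theta(w/\eta_*)\,W_tf .
\]
In numerical expressions such as $2^\ell$, the index $*$ counts as $0$.

\begin{lemma}\label{pieces}
\begin{enumerate}
\item For $\ell\in\{*,0,1,2,\dots\}$, the operator $\Theta^\ell$ is $C2^\ell$-Carleson and $\D\Theta^\ell$ is $C2^{-\ell}$-Carleson.
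\item For $\ell\ne*$, we have $|\D S^\ell f|+|\D\Theta^\ell f|\le C2^{-\ell}\|f\|_\infty$.
\item The functions $\Theta^*f$ and $\D\Theta^*f$ vanish a.e.\ on $\{w\le\eta_*\}$.
\item The operator $A_t+\Theta_t^*$ is a contraction on $L^\infty$, and $\|A_t+\Theta_t^*-P_t^\LL\|_{\infty\to\infty}\le2\eta_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\ge1$,
\[
2^\ell\,t\partial_tS_t^\ell=A_{\exp(2^\ell)t}-A_t,\qquad
2^\ell\,t\nabla S^\ell_t=\int_0^{2^\ell}e^{-m}\,(s\nabla A_s)\big|_{s=e^mt}\ud m .
\]
With \eqref{order}, this proves (2). With Lemma \ref{basic}, \eqref{dilate} and Minkowski's inequality, it shows that $2^\ell\D S^\ell$ is $C2^\ell$-Carleson. The operator $\Theta^\ell_t$ is a difference of two averages of the operators $A_{e^mt}-A_t$ with $0\le m\le2^{\ell+1}$. This proves (1) for $\ell\neq*$.

Since $W_t$ is positive, $|W_tf|\le w\|f\|_\infty$. The chain rule therefore gives
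\[
|\D\Theta^*f|\le\big(C\|f\|_\infty|\D w|+|\D Wf|\big)\chi_{\{w>\eta_*\}} .
\]
As $w=W1$, Lemma \ref{basic} yields (1) for $\ell=*$, and (3) is clear. Part (4) follows from $0\le A_t+\Theta^*_t\le P_t$ and $A_t+\Theta_t^*-P_t^\LL=(1-\theta(w/\eta_*))W_t$.
\end{proof}

\subsection{Construction of the approximant}
Let $\|f\|_\infty\le1$. In the rest of this section, constants may depend on $\e$. For a multi-index $\bl\in\{*,0,1,\dots\}^n$ and $J\subset\{1,\dots,n\}$, write
\[
\bl(J)=\sum_{i\in J}\ell_i,\qquad |\bl|=\sum_{i=1}^n\ell_i,\qquad \D_J=\prod_{i\in J}\D_i,\qquad Z=Z(\bl)=\{i:\ell_i=*\}.
\]
Subscripts on operators now indicate the factor. Define
\[
u^\bl=\Big(\bigotimes_{i=1}^n\Theta_i^{\ell_i}\Big)f,
\qquad
M^\bl=\Big(\bigotimes_{i\in Z}A_i\Big)\Big|\Big(\bigotimes_{i\notin Z}\Theta_i^{\ell_i}\Big)f\Big|^2 .
\]
The function $M^\bl$ is a smooth majorant of $|u^\bl|^2$. Indeed, the Cauchy--Schwarz inequality, \eqref{order} and Lemma \ref{pieces}(2) give
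\begin{equation}\label{M}
|u^\bl|^2\le M^\bl,\qquad |\D_JM^\bl|\le C2^{-\bl(J)} .
\end{equation}
By Lemmas \ref{tensor} and \ref{pieces}, for every $J$,
\begin{equation}\label{uJ}
\big\||\D_Ju^\bl|^2\big\|_\CC\le C2^{|\bl|}4^{-\bl(J)},
\qquad
\D_Ju^\bl=0\ \text{ a.e.\ on }\bigcup_{i\in Z}\{w_i\le\eta_*\}.
\end{equation}
Strictly speaking, the lemmas give \eqref{uJ} for elementary $f$. A general $f$ is an a.e.\ limit of elementary functions bounded by $1$. The corresponding functions $u^\bl$ converge pointwise and boundedly, so \eqref{uJ} passes to the limit by weak compactness in $L^2_{loc}$.

There are at most $C(1+m)^{n-1}$ indices with $|\bl|=m$. Hence we can put $\eta_\bl=c\,\e(1+|\bl|)^{-n-1}$ with $c$ so small that $\sum_\bl\eta_\bl\le\e/4$. Define
\[
\widetilde u=\Big(\bigotimes_{i=1}^n(A_i+\Theta^*_i)\Big)f,\qquad
\varphi^\bl=\theta\big(M^\bl/\eta_\bl^2\big)\,u^\bl,\qquad
\varphi=\widetilde u-\sum_\bl(u^\bl-\varphi^\bl).
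\]
By \eqref{M}, $|u^\bl-\varphi^\bl|\le2\eta_\bl$, so the series converges uniformly. Lemma \ref{pieces}(4) gives $|u-\widetilde u|\le2n\eta_*=\e/2$. Thus $|u-\varphi|\le\e$.

Let $I_N=\{*,0,\dots,N-1\}^n$. By telescoping,
\[
r_N:=\widetilde u-\sum_{\bl\in I_N}u^\bl=\Big(\bigotimes_i(A_i+\Theta^*_i)-\bigotimes_i(A_i+\Theta^*_i-S_i^N)\Big)f .
\]
This is a sum of $2^n-1$ terms. Each contains a factor $S_i^N$, and its other factors are contractions on $L^\infty$. Applying $\D_i$ to such a term gives a function bounded by $C2^{-N}$. Hence $\D r_N\to0$ in the sense of distributions. Since $r_N+\sum_{I_N}\varphi^\bl\to\varphi$ uniformly, we conclude that
\begin{equation}\label{series}
\D\varphi=\lim_{N\to\infty}\sum_{\bl\in I_N}\D\varphi^\bl\quad\text{in the sense of distributions.}
\end{equation}

\subsection{The Carleson estimate}
By \eqref{M} and the chain rule, $|\D_J\theta(M^\bl/\eta_\bl^2)|\le C\eta_\bl^{-2n}2^{-\bl(J)}$. Leibniz's rule and \eqref{uJ} then give
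\begin{equation}\label{L2}
\big\||\D\varphi^\bl|^2\big\|_\CC\le C\eta_\bl^{-4n}2^{-|\bl|}.
\end{equation}
Moreover, $\D\varphi^\bl$ vanishes a.e.\ outside the set
\[
E^\bl=\{M^\bl\ge\eta_\bl^2\}\cap\bigcap_{i\in Z}\{w_i>\eta_*\}.
\]
We claim that
\begin{equation}\label{support}
\|\chi_{E^\bl}\|_\CC\le C\eta_\bl^{-2}\Big\|M^\bl\prod_{i\in Z}w_i^2\Big\|_\CC\le C\eta_\bl^{-2}2^{|\bl|}.
\end{equation}

Only the second inequality needs proof. Write $Y'=(g',t')$ for the variables with indices in $Z$, and $Y''=(g'',t'')$ for the others. Given an open set $\Omega$, let
\[
\Omega(Y')=\Big\{g'':\prod_{i\in Z}B(g_i,t_i)\times\{g''\}\subset\Omega\Big\},\qquad \Omega_{g''}=\{g':(g',g'')\in\Omega\}.
\]
If $(Y',Y'')\in T(\Omega)$, then $Y''$ lies in the tent over the interior of $\Omega(Y')$. For fixed $Y'$, the function $M^\bl(Y',\cdot)$ is an average, of total mass at most $1$, of functions whose Carleson norms in $Y''$ are at most $C2^{|\bl|}$. This follows from \eqref{uJ} in the factors outside $Z$. Also, $\prod_{i\in Z}w_i^2$ has bounded Carleson norm in $Y'$, by Lemmas \ref{tensor} and \ref{basic}. Therefore
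\begin{align*}
\int_{T(\Omega)}M^\bl\prod_{i\in Z}w_i^2\ud\omega
&\le C2^{|\bl|}\int|\Omega(Y')|\prod_{i\in Z}w_i^2\ud\omega(Y')\\
&=C2^{|\bl|}\int\!\!\int_{T(\Omega_{g''})}\prod_{i\in Z}w_i^2\ud\omega(Y')\ud g''\le C2^{|\bl|}|\Omega| ,
\end{align*}
and \eqref{support} is proved.

Put $G_m=\sum_{|\bl|=m}|\D\varphi^\bl|$ and $G=\sum_mG_m$. By \eqref{L2}, \eqref{support} and the Cauchy--Schwarz inequality, $\|\D\varphi^\bl\|_\CC\le C\eta_\bl^{-2n-1}$. Since $(2n+1)(n+1)+n-1=\beta_n-2$, we obtain
\begin{equation}\label{Gm}
\|G_m\|_\CC\le C(1+m)^{\beta_n-2},\qquad \|G_m^2\|_\CC^{1/2}\le C2^{-m/3}.
\end{equation}
In particular, $\|G^2\|_\CC\le C$. By \eqref{series}, $\varphi$ is admissible and $|\D\varphi|\le G$.

For $j\ge0$, split $G=G'+G''$, where $G'=\sum_{m\le2j}G_m$. On the set $\{G>2^{-j}\}$ we have $G\le2G'+2^{j+2}(G'')^2$. So \eqref{Gm} gives
\[
\|G\chi_{\{G>2^{-j}\}}\|_\CC\le C(1+j)^{\beta_n-1}+C2^{j}2^{-4j/3}\le C(1+j)^{\beta_n-1}.
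\]
The function $\Psi_{\beta_n}$ is increasing, and
\[
\Psi_{\beta_n}(s)\le Cs\sum_{j\ge0}(1+j)^{-\beta_n-1}\chi_{\{s>2^{-j}\}} .
\]
Hence $\|\Psi_{\beta_n}(|\D\varphi|)\|_\CC\le C\sum_j(1+j)^{-2}\le C$. The last assertion of Theorem \ref{positive} follows because $s^r\le C_r(\Psi_{\beta_n}(s)+s^2)$ for $1<r\le2$. \qed

\section{Proof of Theorem \ref{negative}}\label{sec4}

\subsection{Carleson's quilts}
The following construction is due to Carleson \cite{Ca74}, and we follow Tao's version \cite{Tao}. We include the proof because we need the number of scales and the moment bounds.

\begin{lemma}\label{quilt}
For each $k\ge0$ there is a family $\mathcal R$ of dyadic rectangles in $[0,1)^2$, with sides at least $2^{-d}$ where $d=2^k-1$, such that $N=\sum_{R\in\mathcal R}\chi_R$ satisfies:
\begin{enumerate}
\item $\int N=1$ and $\int N^2=1+k/2$;
\item $\sum_{R\in\mathcal R,\,R\subset R_0}|R|\le|R_0|$ for every dyadic rectangle $R_0$;
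\item $a_k:=|\{N>0\}|\le4/(k+4)$;
\item both marginals $\int_0^1N\ud x_1$ and $\int_0^1N\ud x_2$ have $L^2(0,1)$ norm at most $\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ take the unit square. Given $\mathcal R$, the next family consists of its images under the maps
\[
x\mapsto\big(2^{-d}(j+x_1/2),\,x_2\big)\qquad\text{and}\qquad x\mapsto\big(x_1,\,2^{-d}(j+x_2/2)\big),\qquad 0\le j<2^d .
\]
Call these images rectangles of the first and second kind, and let $N'$ and $N''$ be their counting functions. All sides are at least $2^{-2d-1}$.

The function $N'$ depends only on the binary digits of $x_1$ after the $d$th, and on the first $d$ digits of $x_2$. For $N''$ the roles are reversed. So $N'$ and $N''$ are independent. Each has the distribution of $N$ multiplied by an independent fair $\{0,1\}$-valued variable. This gives (1). It also gives $a_{k+1}=a_k-a_k^2/4$, hence $1/a_{k+1}\ge1/a_k+1/4$, and (3) follows.

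Let $v$ be the squared $L^2$ norm of $\int N\ud x_1$. The functions $\int N'\ud x_1$ and $\int N''\ud x_1$ are independent and have mean $1/2$. Their second moments are $v/4$ and $v/2$. So the new value of $v$ is $3v/4+1/2$, which is at most $2$. By symmetry, (4) holds.

For (2), let $R_0=I\times J\subset[0,1)^2$. If $|I|\ge2^{-d}$, the rectangles of the first kind in $R_0$ have total area at most $2^d|I|\cdot2^{-d-1}|J|=|R_0|/2$. The same bound holds for the second kind if $|J|\ge2^{-d}$. If $|I|<2^{-d}$, then $R_0$ contains no rectangle of the second kind. Those of the first kind in $R_0$ come from a single copy of $\mathcal R$, and the induction hypothesis applies. The case $|J|<2^{-d}$ is symmetric.
\end{proof}

\subsection{A lower bound on the product of two half-planes}
In this subsection $\G=\R\times\R$ and $V_1=V_2=0$. For a function $v(x,t)$, define its Whitney average
\[
\overline v(x,t)=\int_{[-\frac12,\frac12]^2}\int_{[1,2]^2}v(x_1+\sigma_1t_1,\,x_2+\sigma_2t_2,\,\tau_1t_1,\,\tau_2t_2)\ud\tau\ud\sigma .
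\]
If $v$ is the double Poisson integral of $f$, then $\overline v(\cdot,t)=(q_{t_1}\otimes q_{t_2})*f$. Here $q_s(y)=s^{-1}q(y/s)$, and $q$ is a fixed even probability density with $q(y)\le C(1+y^2)^{-1}$. Put
\[
\delta_k=2^{-4^k},\qquad K_k=[-1,2]^2\times[\delta_k,1]^2 .
\]

\begin{prop}\label{planar}
There are absolute constants $C_0$ and $k_0$ such that for each $k\ge k_0$ one can find
\begin{itemize}
\item a $\Z^2$-periodic set $E\subset\R^2$,
\item a finite set $\mathcal T\subset(0,1/2)^2$,
\item a bounded function $\mathcal N\ge0$ on $[0,1)^2$ with $\int\mathcal N=1$ and $\|\mathcal N\|_2\le C_0$,
\end{itemize}
with the following property. Let $U$ be the double Poisson integral of $\chi_E$, and write $v^\sharp(x)=\max_{t\in\mathcal T}\overline{|v|}(x,t)$. Then every $\varphi$ which is admissible in the interior of $K_k$ satisfies
\begin{equation}\label{key}
\frac12\le4\int_{[0,1)^2}(U-\varphi)^\sharp\,\mathcal N\ud x+\frac{C_0}k\int_{K_k}|\D\varphi|\ud\omega .
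\end{equation}
All averages in \eqref{key} are taken over subsets of $K_k$.
\end{prop}

\begin{proof}
Fix $\eta=2^{-p}$, with $p\ge1$ an integer, so small that
\begin{equation}\label{eta}
\Big(\int q(y)(1-\eta|y|)_+\ud y\Big)^2\ge\frac34 .
\end{equation}
Let $m=\lfloor\gamma k\rfloor$, where $\gamma>0$ is a small absolute constant chosen in Step 1. Take $\mathcal R$ and $d$ from Lemma \ref{quilt}, and put $T_j=2^{-j(d+p+1)}$. For large $k$ we have $m\ge1$ and $T_{m+1}\ge\delta_k$.

For $1\le j\le m$, extend $\mathcal R$ periodically to $\R^2$ and dilate it by $T_j$. Let $\Omega_j$ be the union of the resulting rectangles, and let $N_j$ be their counting function. Let $\mathcal R_j$ consist of those that lie in $[0,1)^2$. Then $\sum_{\mathcal R_j}|R|=1$, and $\mathcal R_j$ satisfies Lemma \ref{quilt}(2). Set
\[
E=\bigcup_{j=1}^m\Omega_j,\qquad\mathcal N=\frac1m\sum_{j=1}^mN_j .
\]
The $N_j$ depend on disjoint blocks of binary digits, so $\|\mathcal N\|_2^2=1+k/(2m)\le C$.

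For $R=I\times J\in\mathcal R_j$, put $t(R)=(t_1,t_2)=(\eta|I|,\eta|J|)$ and
\[
\square_Rv(x)=\overline v(x,t_1,t_2)-\overline v(x,T_j,t_2)-\overline v(x,t_1,T_j)+\overline v(x,T_j,T_j).
\]
Let $\mathcal T$ be the set of all pairs of heights that occur here, and define
\[
\Lambda(v)=\sum_{j=1}^m\sum_{R\in\mathcal R_j}\int_R\square_Rv\ud x .
\]
Clearly $|\Lambda(U-\varphi)|\le4m\int(U-\varphi)^\sharp\mathcal N$. So \eqref{key} follows from the two estimates
\begin{equation}\label{two}
\Lambda(U)\ge\frac m2,\qquad\qquad|\Lambda(\varphi)|\le C\int_{K_k}|\D\varphi|\ud\omega .
\end{equation}

\smallskip
\emph{Step 1: the first estimate.} Fix $j$. Since $\chi_E\ge\chi_R$, \eqref{eta} gives
\[
\sum_{R\in\mathcal R_j}\int_R\overline U(x,t(R))\ud x\ge\frac34 .
\]
The fourth term of $\square_RU$ is nonnegative. To bound the second term, use $\chi_E\le\chi_{E'}+\chi_{E''}$, where $E'=\bigcup_{i<j}\Omega_i$ and $E''=\bigcup_{i\ge j}\Omega_i$. Both sets have density at most $ma_k\le4\gamma$ in the unit square.

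The set $E'$ is a union of dyadic squares of side $T_j$. Thus, for every $y$, the mean of $\chi_{E'}(y+z)$ over $z\in T_j\Z^2\cap[0,1)^2$ equals the density of $E'$. The family $\mathcal R_j$ is invariant under these translations modulo $\Z^2$. Hence the contribution of $E'$ to $\sum_{\mathcal R_j}\int_R\overline U(x,T_j,t_2)\ud x$ is at most $4\gamma$.

The set $E''$ is $T_j$-periodic in $x_1$, and $\sum_{l\in\Z}q_{T_j}(y+lT_j)\le C/T_j$. Let $b(x_2)=\int_0^1\chi_{E''}\ud x_1$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Then
\[
(q_{T_j}\otimes q_{t_2})*\chi_{E''}(x)\le C\mathcal Mb(x_2)\qquad\text{for every }t_2 .
\]
By Lemma \ref{quilt}(4), the contribution of $E''$ is at most
\[
C\int_{[0,1)^2}N_j(x)\,\mathcal Mb(x_2)\ud x\le C\|b\|_{L^2(0,1)}\le C\sqrt\gamma .
\]
The third term of $\square_RU$ is symmetric to the second. Choose $\gamma$ so that these two terms together contribute at most $1/4$. Summing over $j$ gives $\Lambda(U)\ge m/2$.

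\smallskip
\emph{Step 2: the second estimate.} Only a compact subset of the interior of $K_k$ is involved, so by mollification we may assume that $\varphi$ is smooth. Let $H=|\n_1\n_2\varphi|$, so that $H\ud x\ud t=|\D\varphi|\ud\omega$. Differentiating under the integral sign, we find $|\partial_{s_1}\partial_{s_2}\overline\varphi(x,s)|\le5\overline H(x,s)$. Therefore
\begin{equation}\label{FTC}
\sum_{R\in\mathcal R_j}\int_R|\square_R\varphi|\ud x\le5\int_{[2T_{j+1},T_j]^2}\int_{[0,1)^2}\overline H(x,s)\,\nu_j(x,s)\ud x\ud s,
\end{equation}
where $\nu_j(\cdot,s)$ is the sum of $\chi_R$ over those $R\in\mathcal R_j$ with $t(R)\le s$ in both coordinates.

Let $B$ be any rectangle with sides $s_1,s_2$. It is covered by four dyadic rectangles whose sides lie in $[s_1/\eta,2s_1/\eta)$ and $[s_2/\eta,2s_2/\eta)$. Every $R$ that meets $B$ and has $t(R)\le s$ is contained in one of the four. So Lemma \ref{quilt}(2) gives
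\[
\frac1{|B|}\int_B\nu_j(x,s)\ud x\le16\eta^{-2}.
\]
In \eqref{FTC}, move the average in $\sigma$ from $H$ onto $\nu_j$, and then replace $\tau_is_i$ by $t_i$. The right side is at most
\[
80\,\eta^{-2}\int_{[2T_{j+1},2T_j]^2}\int_{[-1,2]^2}H\ud x\ud t .
\]
These ranges of heights are essentially disjoint for different $j$, and they lie in $[\delta_k,1]^2$. Summation over $j$ proves \eqref{two}.
\end{proof}

\subsection{Passage to groups and potentials}
Let $n=2$. We use the coordinates $g_i=h_i\exp(x_iX_1)$ of Section \ref{sec2.1} in each factor, and write $\pi(g)=(x_1,x_2)$. A \emph{box} is a set
\[
O=O_1\times O_2=\{g:h_i\in H_i,\ x_i\in I_i\},
\]
where $H_i\subset\ker\pi_i$ is nonempty, open and bounded, and $I_i$ is a bounded open interval.

\begin{lemma}\label{box}
Let $O$ be a box, let $k\ge k_0$, and let $E$ be the set from Proposition \ref{planar}. There is an integer $s\ge1$ with the following property. Suppose that $0\le f\le1$ on $\G$ and $f(g)=\chi_E(2^s\pi(g))$ on $O$. If $u$ is the Poisson extension of $f$ and $\varphi$ is admissible with $\|u-\varphi\|_\infty\le1/10$, then
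\[
\int_{O\times[2^{-s}\delta_k,2^{-s}]^2}|\D\varphi|\ud\omega\ge c\,k\,|O|,
\]
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\mathbf P_t=P_{t_1}\otimes P_{t_2}$ and $\mathbf P_t^\LL=P^{\LL_1}_{t_1}\otimes P^{\LL_2}_{t_2}$. By \eqref{lift}, the function $U_s(g,t)=U(2^s\pi(g),2^st)$ is obtained by applying $\mathbf P_t$ to $\chi_E(2^s\pi(\cdot))$. We have $0\le\mathbf P_t^\LL\le\mathbf P_t$ and $\mathbf P_t1=1$. So both $u$ and $U_s$ lie between $\mathbf P_t^\LL(f\chi_O)$ and $\mathbf P_t^\LL(f\chi_O)+1-\mathbf P_t^\LL\chi_O$. Consequently,
\[
|U_s-\varphi|\le\tfrac1{10}+\big(1-\mathbf P^\LL_t\chi_O\big).
\]
By the strong continuity of the semigroups on $L^2$,
\[
\kappa_s:=\sup_{t_1,t_2\le2^{-s}}\int_O\big(1-\mathbf P_t^\LL\chi_O\big)\ud g\longrightarrow0\qquad(s\to\infty).
\]

Consider the dyadic squares $S$ of side $2^{-s}$ with $3S\subset I_1\times I_2$, and put $\mu=|H_1||H_2|\sum|S|$. For large $s$ we have $\mu\ge|O|/2$. Since $X_1=\partial_x$, for a.e.\ $h$ the function $\varphi(h,\cdot,\cdot)$ is admissible on the product of two half-planes, and its mixed gradient is bounded by $|\D\varphi|$.

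Apply \eqref{key} to this function after rescaling $S$ to the unit square. Multiply by $|S|$, sum over $S$, and integrate over $h\in H_1\times H_2$. The squares $3S$ overlap at most nine times, so
\[
\frac\mu2\le\frac{4\mu}{10}+4\|\mathcal N\|_\infty(\#\mathcal T)\,\kappa_s+\frac{9C_0}k\int_{O\times[2^{-s}\delta_k,2^{-s}]^2}|\D\varphi|\ud\omega .
\]
The quantities $\|\mathcal N\|_\infty$ and $\#\mathcal T$ do not depend on $s$. Hence the middle term on the right is at most $\mu/20$ when $s$ is large, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The region in Lemma \ref{box} has $\omega$-measure at most $16^k|O|$. So the points where $|\D\varphi|\le16^{-k}$ contribute at most $|O|$ to the integral. At all other points, $|\D\varphi|\le Ck^\beta\Psi_\beta(|\D\varphi|)$. For large $k$ and $0\le\beta<1$, the lemma therefore gives
\begin{equation}\label{gauge}
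\int_{O\times(0,1)^2}\Psi_\beta(|\D\varphi|)\ud\omega\ge c\,k^{1-\beta}|O| .
\end{equation}

Now fix a box $O$ and pairwise disjoint boxes $O^1,O^2,\ldots$ inside it. Choose large integers $k_j$ with $k_j^{1/j}|O^j|\ge j$. Let $E_j$ and $s_j$ be the set and the integer attached to $O^j$ and $k_j$ by Lemma \ref{box}. Put
\[
F=\bigcup_j\{g\in O^j:2^{s_j}\pi(g)\in E_j\}.
\]
The lemma places no condition on $f$ outside the box, apart from $0\le f\le1$. So it applies to $f=\chi_F$ on every $O^j$. By \eqref{gauge}, the integral in Theorem \ref{negative} is at least $cj$ whenever $1/j\le1-\beta$. Hence it is infinite.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
By Theorems \ref{positive} and \ref{negative}, it remains to disprove (1) for $r=1$ and $n\ge3$. For $i\ge3$, choose a nonzero $f_i\in L^2\cap L^\infty(\G_i)$. The function $P^{\LL_i}_tf_i$ tends to $f_i$ as $t\to0$ and to $0$ as $t\to\infty$. So there is $\zeta_i\in C_0^\infty(\U_i)$ with
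\[
\int_{\U_i}\partial_t\zeta_i\cdot P^{\LL_i}_tf_i\ud g\ud t=1 .
\]
Let $f=\chi_F\otimes f_3\otimes\dots\otimes f_n$, and let $\varphi$ be admissible and within $\e$ of its Poisson extension. Integrate $\varphi$ against $\prod_{i\ge3}\partial_t\zeta_i$ in the last $n-2$ factors. This gives an admissible function $\varphi'$ on $\U_1\times\U_2$. If $\e$ is small, then $\varphi'$ is within $1/10$ of the extension of $\chi_F$. Integration by parts gives
\[
|\D_1\D_2\varphi'|\le C\int_{\prod_{i\ge3}\operatorname{supp}\zeta_i}|\D\varphi|\ud\omega .
\]
By Theorem \ref{negative}, $|\D\varphi|$ has infinite integral over the tent of some bounded open set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
For the lower bound, take the largest $k$ with $\delta_k\ge\delta$, so that $k\approx\log\log(1/\delta)$. Apply \eqref{key}, and note that $K_k\subset T((-2,3)^2)$.

For the upper bound, take $\varphi$ from Theorem \ref{positive} and put $\lambda=\log(1/\delta)$. The part of $T(\Omega)$ where $t\in[\delta,1]^2$ has $\omega$-measure at most $\lambda^2|\Omega|$. Now use the inequality $s\le\lambda^{-2}+\log^{18}(e+\lambda^2)\,\Psi_{18}(s)$ with $s=|\D\varphi|$.
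\end{proof}

\section{Proof of Theorem \ref{holomorphic}}\label{sec5}

We identify $\mathbb T^2$ with $\R^2/\Z^2$. Kislyakov and Xu \cite[Theorem 3]{KX} proved that the couple $(H^2(\mathbb T^2),H^\infty(\mathbb T^2))$ is K-closed in $(L^2,L^\infty)$. This means that if $\Phi\in H^2(\mathbb T^2)$ and $\Phi=a+b$ with $a\in L^\infty$ and $b\in L^2$, then
\[
\Phi=a'+b',\qquad a'\in H^\infty(\mathbb T^2),\qquad\|a'\|_\infty\le C\|a\|_\infty,\qquad\|b'\|_2\le C\|b\|_2 .
\]

\begin{lemma}\label{hk}
There are absolute constants $c,C_1>0$ with the following property. For each $k\ge k_0$ there is a $\Z^2$-periodic holomorphic function $h_k$ on $\mathbb C_+^2$, with $|h_k|\le C_1$, such that
\[
\int_{K_k}|\D\varphi|\ud\omega\ge ck
\]
whenever $\varphi$ is admissible and $|h_k-\varphi|\le1/50$ in the interior of $K_k$.
\end{lemma}

\begin{proof}
Take $E$ and $\mathcal N$ from Proposition \ref{planar}. Split the Fourier series of $\chi_E$ into its four quadrants, so that $\chi_E=\sum_{i=1}^4\Phi_i$. By the theorem of M.~Riesz, $\|\Phi_i\|_4\le C$. Hence $\|\Phi_i\chi_{\{|\Phi_i|>\lambda\}}\|_2\le C/\lambda$ for every $\lambda>0$.

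After the reflections $x_l\mapsto1-x_l$ in suitable variables, each $\Phi_i$ belongs to $H^2(\mathbb T^2)$. The theorem of Kislyakov and Xu therefore gives
\[
\chi_E=\sum_{i=1}^4a_i+b,\qquad\|a_i\|_\infty\le C\lambda,\qquad\|b\|_2\le C/\lambda,
\]
where each $a_i$ is a reflection of a function in $H^\infty(\mathbb T^2)$. We use the same letters for the double Poisson integrals. The function $b^\sharp$ is dominated by the iterated maximal function of $b$. So we can fix an absolute $\lambda$ such that
\[
\int b^\sharp\mathcal N\le C\|b\|_2\|\mathcal N\|_2\le\frac1{50}.
\]

Suppose that each $a_i$ is within $1/50$ of an admissible $\varphi_i$ on $K_k$, and let $\varphi=\sum\varphi_i$. Then $\int(U-\varphi)^\sharp\mathcal N\le1/10$, and \eqref{key} gives
\[
\sum_{i=1}^4\int_{K_k}|\D\varphi_i|\ud\omega\ge\frac k{10C_0}.
\]
So for at least one $i$, every such $\varphi_i$ satisfies $\int_{K_k}|\D\varphi_i|\ud\omega\ge k/(40C_0)$. The reflections preserve $K_k$, and we take $h_k$ to be the holomorphic reflection of this $a_i$.
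\end{proof}

\begin{proof}[Proof of Theorem \ref{holomorphic}]
Let $\psi(z)=(1-iz)^{-2}$, so that $|\psi(z)|\le(1+(\operatorname{Re}z)^2)^{-1}$ on $\mathbb C_+$. For a large integer $L$, define
\[
h(z_1,z_2)=\sum_{k\ge k_0}\psi(z_1-Lk)\,h_k(Lz_1,Lz_2).
\]
This function is bounded and holomorphic. Let $K_k'$ be the set $L^{-1}K_k$, translated by $Lk$ in the variable $x_1$. On $K_k'$ we have $|\psi(z_1-Lk)-1|\le C/L$, and the other terms of the series add up to at most $C/L^2$. Fix $L$, independently of $k$, so that
\[
|h(z)-h_k(Lz)|\le\tfrac1{100}\qquad\text{on }K_k' .
\]

Suppose that $\varphi$ is admissible and $\|h-\varphi\|_\infty\le1/100$. By periodicity, rescaling and Lemma \ref{hk},
\[
\int_{K_k'}|\D\varphi|\ud\omega\ge ckL^{-2}.
\]
The set $K'_k$ lies in the tent over a square of side $5/L$. Hence $\|\D\varphi\|_\CC\ge ck/25$ for every $k\ge k_0$.
\end{proof}

\section{Remarks on other forms of approximation}

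\begin{remark}
In \eqref{VGD} one often allows $\nabla\varphi$ to be a measure. This does not affect Theorem \ref{holomorphic} or the lower bound in Corollary \ref{rate}. The mollification in Step 2 of Proposition \ref{planar} proves \eqref{key} equally well when $\n_1\n_2\varphi$ is a measure.
\end{remark}

\begin{remark}
Proposition \ref{planar} also rules out an $L^p$ theorem of the type proved in one parameter in \cite{HR}. Consider periodic functions on the product of two half-planes. Let $v^*$ be the non-tangential maximal function of $v$, and let
\[
S_1\varphi(x)=\int_{|x_1-y_1|<t_1,\ |x_2-y_2|<t_2}|\D\varphi(y,t)|\,\frac{\ud\omega(y,t)}{t_1t_2}
\]
be the area function with exponent $1$. We have $v^\sharp\le v^*$ and $\|\mathcal N\|_2\le C_0$. So \eqref{key} shows that, for an absolute $c>0$,
\[
\|(U-\varphi)^*\|_{L^2(\mathbb T^2)}\le c\quad\Longrightarrow\quad\|S_1\varphi\|_{L^1(\mathbb T^2)}\ge ck .
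\]
Since $\|\chi_E\|_p\le1$, for $2\le p\le\infty$ and small $\e$ one cannot always have both $\|(u-\varphi)^*\|_p\le\e\|f\|_p$ and $\|S_1\varphi\|_p\le C\|f\|_p$.
\end{remark}

\begin{remark}
We have not found the critical power of the logarithm. For $n=2$, Theorems \ref{positive} and \ref{negative} place it between $1$ and $18$, and we made no attempt to optimize $\beta_n$.
\end{remark}

\end{document}
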